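# Small solutions of delayed reaction-diffusion systems select the end of the branch of fast fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour of solutions with small, non-negative, compactly supported data for reaction-diffusion systems with distributed delay. The nonlinearity need not be quasi-monotone or of KPP type. Such a solution first follows the heteroclinic orbit of the system without diffusion. It then runs through the branch of travelling fronts issuing from this orbit, in order of decreasing speed, as long as these fronts are spectrally stable. If the stable branch reaches the linear spreading speed, the solution converges uniformly to the critical front, in every space dimension, with a logarithmic shift whose dependence on the data we compute. If the branch ends earlier at a stable pushed front, we prove convergence to that front in dimension one. An example shows that stability of the limiting front alone is not enough. All hypotheses are verified for the Fisher-KPP equation with any delay distribution supported in $[0,3/2]$.

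## 1. Introduction

Travelling fronts have now been constructed for large classes of delayed reaction-diffusion systems. They usually exist for a whole range of speeds. Without a comparison principle, much less is known about which of them describes an actual invasion.

We study this question for
$$\partial_t u(t,x)=D\Delta u(t,x)+f(u_t(\cdot,x)),\qquad x\in\mathbb R^p. \tag{1.1}$$
Here $D$ is a positive diagonal matrix, $f:\mathcal C:=C([-\tau,0];\mathbb R^N)\to\mathbb R^N$, and $u_t(\theta,x)=u(t+\theta,x)$. In population models an invasion starts from a few individuals in a bounded region. Accordingly, a *seed* is a non-negative, Lipschitz, compactly supported function $\varphi$ on $[-\tau,0]\times\mathbb R^p$ such that no component of $\varphi(0,\cdot)$ vanishes identically. We denote by $u^\varepsilon$ the solution with initial datum $\varepsilon\varphi$.

Faria and Trofimchuk [11], building on [10], obtained positive fronts of large speed as perturbations of a heteroclinic solution of
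$$u'(t)=f(u_t). \tag{1.2}$$
Their result concerns existence only. Since localized data spread at much lower speeds, these fast fronts might seem irrelevant to the Cauchy problem. We show that small solutions pass through all of them, and that their continuation in the speed decides which front is finally seen.

For the scalar Fisher-KPP equation, convergence to the critical front with its logarithmic shift is due to Bramson [8]; see [13, 19] for $p\ge2$ and [17] for the shift of small solutions. These works use the maximum principle. Without it, Avery and Scheel [5] and Avery [2] proved that a marginally stable pulled front is selected, for $p=1$ and $\tau=0$. Their theorems are local: the datum must already be close to the front, with a prepared tail. One system may have several fronts that are selected in this local sense [3]; see also the survey [4]. Our data start near the unstable state, at distance of order one from every front, and we follow them for all time. In exchange, we assume the stability of a whole branch of fronts. Section 6.2 shows that some such assumption is needed.

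Vector inequalities are understood componentwise. The letter $C$ denotes positive constants, and $L=Df(0)$. Our hypotheses are the following.

**(H1)** $f(0)=f(K)=0$ for some $K>0$; $f$ is $C^2$, and $f,Df,D^2f$ are bounded on bounded sets.

**(H2)** There is $\beta$ such that $L\phi+\beta\phi(0)\ge0$ for all $\phi\ge0$.

**(H3)** The linearization of (1.1) at $K$ has no non-zero solution $e^{\sigma t+i\zeta\cdot x}q$ with $\operatorname{Re}\sigma\ge0$, $\zeta\in\mathbb R^p$, $q\in\mathbb C^N$.

**(H4)** There is $k_*>0$ such that, for $0\le k\le k_*$, the equation $y'=k^2Dy+Ly_t$ has a simple, dominant, real characteristic root $\lambda(k)$ with an eigenvector $v(k)>0$. Moreover, $\lambda(0)>0$ and $k_*\lambda'(k_*)=\lambda(k_*)$.

Condition (H2) concerns only the linearization at $0$, and it holds whenever (1.2) preserves non-negativity. Condition (H4) holds if this linearization is irreducible and unstable [21]. The number $c_*=\lambda(k_*)/k_*$ is the linear spreading speed.

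The paper is organized as follows. In Section 2 we define stable branches and prove a Liouville theorem for their members. Section 3 shows that $u^\varepsilon$ follows a stable branch (Theorem 3.1); for the fast fronts of [11] no spectral assumption on the fronts is needed. The main result, Theorem 4.1, gives convergence to the pulled front. Theorem 5.1 treats pushed fronts, and Section 6 contains applications. The linear estimates are collected in the Appendix.

Slowly varying fronts appear in formal work on Fisher's equation [7, 9]. The reduction of the leading edge to a Dirichlet heat equation, and the use of its first moment, come from [9, 18]. We carry out the matching by compactness, in the spirit of [1].

## 2. Stable branches of fronts

We assume (H1)–(H4) from now on, and write (1.1) as $\mathcal Pu=\mathcal N(u_t)$, where
$$\mathcal Pu=\partial_tu-D\Delta u-Lu_t,\qquad \mathcal N=f-L.$$
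The properties in (H4) persist up to some $\bar k>k_*$, with $\lambda,v$ analytic in $k^2$. For $\mathbf k\in\mathbb R^p$ and $k=|\mathbf k|$, put
$$E_{\mathbf k}(t,x)=e^{\lambda(k)t-\mathbf k\cdot x},\qquad c(k)=\lambda(k)/k,\qquad J(k)=\lambda(k)-k\lambda'(k).$$
By Lemma 7.2, the Hessian $Q(\mathbf k)$ of $\mathbf k\mapsto\lambda(k)$ is positive definite. Hence $J$ decreases and vanishes at $k_*$, and $c$ decreases before $k_*$ and increases after it. In particular,
$$\lambda(\nu k)<\nu\lambda(k)\quad\text{if }\nu>1,\ \nu k\le k_*. \tag{2.1}$$
We set $d=\lambda''(k_*)$.

The formal adjoint theory [14] provides functionals $\Psi_k$ on $\mathcal C$ and row vectors $\psi(k)$, analytic in $k$, such that $\Psi_k(e^{\lambda(k)\cdot}v(k))=1$ and
$$\frac{d}{dt}\Psi_k(y_t)=\lambda(k)\Psi_k(y_t)+\psi(k)n(t)\quad\text{if }y'=k^2Dy+Ly_t+n. \tag{2.2}$$

**Definition 2.1.** Let $0<k_0\le k_*$. A *stable branch on $[0,k_0]$* is a family of solutions $\Phi_k(z)$ of (1.1), with $z=\lambda(k)t-kx_1$ and $0\le k\le k_0$, having the following properties.

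**(S1)** The map $k\mapsto\Phi_k$ is continuous into $C_b(\mathbb R;\mathbb R^N)$, $\Phi_k(+\infty)=K$, and $|\Phi_k(z)|\le Ce^{3z/4}$.

**(S2)** For $k<k_*$, we have $\Phi_k=a(k)e^zv(k)+O(e^{\nu z})$ at $-\infty$, with $a(k)>0$ and $\nu=\nu(k)>1$. If $k_0=k_*$, then $\Phi_*:=\Phi_{k_*}=a_*|z|e^zv(k_*)+O(e^z)$ at $-\infty$, with $a_*>0$.

**(S3)** For $k>0$, the linearization of (1.1) at $\Phi_k$ has no non-zero solution $e^{\sigma t+i\zeta\cdot x'}q(z)$ with $\operatorname{Re}\sigma\ge0$, $\zeta\in\mathbb R^{p-1}$ and $|q(z)|\le C\min(1,e^{k_*z/k})$. Here $x=(x_1,x')$.

Thus $\Phi_0$ is a heteroclinic solution of (1.2), and $\Phi_k$ has speed $c(k)$. For $k=k_*$ and $p=1$, (S3) corresponds to the spectral hypothesis of [2, 5].

**Lemma 2.2.** *The function $m(k)=a(k)J(k)$ is continuous and positive on $[0,k_0]$, if we set $m(k_*)=a_*k_*^2d/2$.*

*Proof.* Let $\hat\Phi(\zeta)$ and $\hat n(\zeta)$ be the integrals against $e^{-\zeta z}\,dz$ of $\Phi_k(z)$ and $\mathcal N(\Phi_k(z+\lambda(k)\cdot))$. They converge for $0<\zeta<1$ and $0<\zeta<3/2$, respectively. Applying (2.2), with $\zeta k$ in place of $k$, to $y=e^{\zeta\lambda(k)t}\hat\Phi(\zeta)$ gives
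$$\big(\zeta\lambda(k)-\lambda(\zeta k)\big)\Psi_{\zeta k}\big(e^{\zeta\lambda(k)\cdot}\hat\Phi(\zeta)\big)=\psi(\zeta k)\hat n(\zeta).$$
Let $\zeta\uparrow1$. By (S2), $\hat\Phi\sim av/(1-\zeta)$ if $k<k_*$, and $\hat\Phi\sim a_*v/(1-\zeta)^2$ if $k=k_*$. In both cases $m(k)=-\psi(k)\hat n(1)$. This is continuous by (S1) and dominated convergence. ∎

Put $\rho(z)=\min(1,e^{2z/3})$. A function on $(-\infty,0]\times\mathbb R^p$ is called *ancient*. Given $z=z_0+\lambda(k)t-\mathbf k\cdot x$, we call a bounded ancient function *steep* if it is $O(e^{\nu z})$ for some $\nu>1$. When $k=k_*$, we require only $\nu=1$.

**Lemma 2.3.** *Let $V$ be steep and $|\mathcal PV|\le C_0\rho(z)\|V_t\|$. Suppose that $\nu>1$ and $\nu k\le k_*$, or that $\nu=1$ and $k=k_*$. Then $|V|\le C\|V\|_\infty e^{\nu z}$, where $C$ depends only on $C_0$ and $\nu$. If $k=0$, then $V=0$.*

*Proof.* Let $k<k_*$. Suppose that $V=O(e^{\nu'z})$ with $1<\nu'\le\nu$, and that $|\mathcal PV|\le Ae^{\nu z}$ for $z\le-Z$. In $\{z<-Z,\ t>t_0\}$, use Lemma 7.1 and (2.1) to compare $\pm V$ with
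$$C(A+e^{\nu Z}\|V\|_\infty)e^{\nu z}v(\nu k)+C'e^{\nu'z-r(t-t_0)}v(\nu'k),$$
where $r>0$ is small. The second term disappears as $t_0\to-\infty$.

This raises the exponent by $2/3$ at each step, until $\nu$ is reached. Thus $M=\sup_{z\le-Z}e^{-\nu z}|V|$ is finite, and taking $A=CMe^{-2Z/3}$ gives
$$M\le CMe^{-2Z/3}+Ce^{\nu Z}\|V\|_\infty. \tag{2.3}$$
Now fix $Z$ large. If $k=0$, there is no lateral boundary and the last term is absent. Then $M=0$, and $V=0$ by forward uniqueness.

If $k=k_*$, the function $e^{(1+\mu)z}v((1+\mu)k_*)$ is a strict subsolution for small $\mu>0$. Hence, in the terminology of the Appendix, the bounded function $e^{-z}V$ has defect $CMe^{-2Z/3}$ in $\{z\le-Z\}$. Lemma 7.3 with $R\to\infty$ gives (2.3) again. ∎

**Lemma 2.4.** *The linearization at $K$ has no non-zero bounded ancient solution. The linearization at a member $\Phi_k$ of a stable branch has no non-zero steep solution.*

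*Proof.* We first prove the second assertion, assuming the first. By Lemma 2.3 we may take $k>0$. Use the coordinates $(t,z,x')$, and let $\mathcal V$ be the space of complex steep solutions.

Suppose that $V_n\in\mathcal V$, $\|V_n\|_\infty=1$ and $|V_n(t_n,z_n,x_n')|\ge1/2$. Then $z_n$ is bounded below by Lemma 2.3. It is bounded above by the first assertion and parabolic compactness. So a subsequence of $V_n(t_n+\cdot,\cdot,x_n'+\cdot)$ converges locally uniformly to a non-zero element of $\mathcal V$.

Let $0\ne V\in\mathcal V$, and let $\zeta$ belong to the support of its Fourier transform in $x'$. Convolve $V$ in $x'$ with Schwartz functions whose transforms have supports shrinking to $\zeta$, normalize, and apply the preceding paragraph. We obtain a non-zero element of the subspace $\mathcal V_\zeta$ of solutions of the form $e^{i\zeta\cdot x'}\tilde V(t,z)$.

If a non-zero element of $\mathcal V_\zeta$ extends to all $t\in\mathbb R$ with the same bounds, the same procedure in $t$ gives a solution $e^{i\omega t+i\zeta\cdot x'}q(z)$.

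Otherwise, for sequences in $\mathcal V_\zeta$ the times $t_n$ above are also bounded. The norm of $\mathcal V_\zeta$ is then controlled by the values on a compact set, so $\mathcal V_\zeta$ is finite-dimensional by parabolic compactness. The backward time shifts are commuting contractions of $\mathcal V_\zeta$. A common eigenvector has the form $e^{\sigma t+i\zeta\cdot x'}q(z)$ with $\operatorname{Re}\sigma\ge0$.

In both cases $q=O(e^{k_*z/k})$ by Lemma 2.3, contrary to (S3).

For $K$, Fourier localization in all of $x$ yields a non-zero bounded ancient solution of $y'=-|\zeta|^2Dy+Df(K)y_t$. This equation is exponentially stable by (H3), a contradiction. ∎

**Theorem 2.5.** *Consider a stable branch on $[0,k_0]$. Let $I\subset[0,k_0]$ be either $\{k_*\}$ or a compact subset of $[0,k_*)$. There is $\delta_0>0$ such that every ancient solution $U$ of (1.1) satisfies:*

*(i) if $|U-K|\le\delta_0$, then $U=K$;*

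*(ii) if $k\in I$, $|U-\Phi_k(z)|\le\delta_0\rho(z)$ and $U-\Phi_k(z)$ is steep, then $U=\Phi_k(z)$.*

*Proof.* If (ii) fails, there are non-zero differences $V_n=U_n-\Phi_{k_n}$ with $|V_n|\le\rho/n$ and $k_n\to k$. Divide $V_n$ by its supremum, and centre it at a point where half of that supremum is exceeded. Lemma 2.3 applies with a fixed $\nu$, so $z$ is bounded below at these points. A subsequence then converges to a solution excluded by Lemma 2.4, at $K$ if $z\to\infty$ and at $\Phi_k$ otherwise. The proof of (i) is the same. ∎

## 3. Small solutions follow the branch

Fix a seed $\varphi$, let $h$ solve $\mathcal Ph=0$ with datum $\varphi$, and put $\ell=|\log\varepsilon|$. Lemma 7.2 gives a continuous function $b(\mathbf k)>0$ such that, uniformly in $x$ and $k\le\bar k$,
$$\frac{t^{p/2}h(t,x)}{E_{\mathbf k}(t,x)}=b(\mathbf k)\exp\Big(-\frac{Q^{-1}[x-t\nabla\lambda(\mathbf k)]}{2t}\Big)v(k)+o(1)\quad\text{as }t\to\infty. \tag{3.1}$$
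Here $Q^{-1}[y]=Q(\mathbf k)^{-1}y\cdot y$. In particular $|\varepsilon h|\le C\Theta_\kappa$ for $\kappa\le\bar k$, where
$$\Theta_\kappa(t,x)=\varepsilon(t+\tau+1)^{-p/2}\min_{|\mathbf k|\le\kappa}E_{\mathbf k}(t,x).$$
For $|x|<\lambda'(k_0)t$, define $\mathbf k=\mathbf k(t,x)$ by $\nabla\lambda(\mathbf k)=x/t$, and set
$$U^\varepsilon(t,x)=\Phi_k(Z),\qquad Z=tJ(k)+\log\frac{\varepsilon\,b(\mathbf k)}{a(k)\,t^{p/2}}.$$
Elsewhere put $U^\varepsilon=0$. Note that $tJ(k)$ is the minimum of $\log E_{\mathbf k'}(t,x)$ over $\mathbf k'$, so its gradient in $(t,x)$ is $(\lambda(k),-\mathbf k)$.

**Theorem 3.1.** *Consider a stable branch on $[0,k_0]$, and let $0<k_1<k_0$. For small $\varepsilon$, the solution $u^\varepsilon$ exists up to time $\ell/J(k_1)$, and*
$$\lim_{\varepsilon\to0}\ \sup_{1\le t\le\ell/J(k_1)}\|u^\varepsilon(t,\cdot)-U^\varepsilon(t,\cdot)\|_\infty=0. \tag{3.2}$$
*Moreover, suppose that $1<\nu\le3/2$, $\nu k_1<\bar k$, and $\lambda(\nu k)<\nu\lambda(k)$ on $[0,k_1]$. Then, for some $k_2>k_1$ and on the same time interval,*
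$$|u^\varepsilon-\varepsilon h|\le C\Theta_{k_2}^\nu,\qquad |u^\varepsilon|\le C\Theta_{k_2}. \tag{3.3}$$

So at time $\ell/J(k)$ the solution has the profile $\Phi_k$.

*Proof.* A number $\nu$ as above exists by (2.1). Choose $k_2\in(k_1,k_0)$ so that its properties persist on $[0,k_2]$. Write $\Theta=\Theta_{k_2}$ and $u=u^\varepsilon$.

We have $|U^\varepsilon|\le C\Theta^{3/4}$, and $\Theta\asymp e^Z$ where $k\le k_2$. Fix $k'\in(k_1,k_2)$. For $|x|\ge\lambda'(k')t$ we have $\Theta\le\varepsilon e^{tJ(k')}\to0$. We may therefore cut $U^\varepsilon$ off continuously in this region.

Let $\delta$ be small, and let $T\le\ell/J(k_1)$ be maximal with $|u-U^\varepsilon|\le\delta$ on $[1,T]$. Put $V=u-\varepsilon h$. Where $\Theta\le\delta^{4/3}$ we have $\|V_t\|\le C\delta$. Elsewhere $\|u_t\|\le C\min(1,\Theta^{3/4})$. Hence
$$|\mathcal PV|\le C\|u_t\|^2\le C\delta\|V_t\|+C\Theta^\nu,$$
with $C$ independent of $\delta$.

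For $|\mathbf k|\le k_2$ and a large fixed $t_*$, Lemma 7.1 shows that
$$B=[\varepsilon(t+t_*)^{-p/2}E_{\mathbf k}]^\nu v(\nu k)$$
satisfies $\mathcal PB\ge B/C$. The number $M=\sup_{t\le T}|V|/|B|$ is finite, because $V$ has Gaussian decay in $x$. Comparison gives $M\le C\delta M+C$. Minimizing over $\mathbf k$ proves (3.3) up to time $T$, with $C$ independent of small $\delta$.

It remains to show that $(u-U^\varepsilon)(t_n,x_n)\to0$ whenever $\varepsilon_n\to0$ and $1\le t_n\le T$. This also forces $T=\ell/J(k_1)$. We pass to subsequences freely.

If $\Theta(t_n,x_n)\to0$, both functions tend to $0$. Otherwise $t_n\to\infty$, $\mathbf k(t_n,x_n)\to\mathbf k$ with $k\le k'$, and $Z(t_n,x_n)\to z_0\in(-\infty,\infty]$. The translates $u(t_n+\cdot,x_n+\cdot)$ converge to an ancient solution $U$.

If $z_0=\infty$, then $|U-K|\le\delta$, so $U=K$. If $z_0$ is finite, put $z=z_0+\lambda(k)t-\mathbf k\cdot x$. By (3.1) and (3.3),
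$$U=a(k)e^zv(k)+O(e^{\nu z}),\qquad |U-\Phi_k(z)|\le\min(\delta,Ce^{3z/4})\le C\delta^{1/9}\rho(z).$$
Theorem 2.5 gives $U=\Phi_k(z)$, as required. ∎

**Corollary 3.2.** *Assume (H1), (H3) and the hypotheses of [11]. Then (3.2) holds for the fronts constructed there, if $k_1$ is small. Neither (S3) nor the existence of $k_*$ is needed.*

*Proof.* The hypotheses of [11] include (H2) and the spectral conditions of (H4) at $k=0$. Theorem 3.2, Corollaries 3.2–3.3 and Claim 1 in the proof of Theorem 4.1 of [11] give fronts for all large speeds. These depend continuously on $1/c\ge0$ in exponentially weighted supremum norms, with any fixed exponent slightly below $\lambda(0)$, and they have the expansion (S2). Thus (S1) and (S2) hold near $k=0$.

If Theorem 2.5 failed on every interval $[0,k_2]$, its proof would apply with $k_n\to0$. Lemma 2.4 needs no spectral hypothesis at $k=0$, so this is impossible. Only small wave numbers enter these arguments and the proof of Theorem 3.1. ∎

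## 4. Selection of the pulled front

For a unit vector $e$, put $\gamma(e)=\log\big(b(k_*e)/m(k_*)\big)$.

**Theorem 4.1.** *Assume (H1)–(H4), and that there is a stable branch on $[0,k_*]$. For every seed and all sufficiently small $\varepsilon>0$, the solution $u^\varepsilon$ is global and bounded. There is a continuous function $z_\varepsilon$ on the unit sphere such that*
$$\lim_{t\to\infty}\ \sup_{x\ne0}\Big|u^\varepsilon(t,x)-\Phi_*\Big(k_*(c_*t-|x|)-\frac{p+2}{2}\log t+z_\varepsilon\Big(\frac x{|x|}\Big)\Big)\Big|=0.$$
*Moreover, $z_\varepsilon=\log(\varepsilon|\log\varepsilon|)+\gamma+o(1)$ uniformly as $\varepsilon\to0$.*

*Proof.* Write $u=u^\varepsilon$ and $v=v(k_*)$. Let $\delta=\delta_0/3$, with $\delta_0$ given by Theorem 2.5 for $I=\{k_*\}$. We shall fix $k_1$ close to $k_*$, and we put $t_0=\ell/J(k_1)$. For $t\ge t_0-\tau$, define $k(t)$ and $X(t)$ by
$$tJ(k(t))=q(t):=\log\frac{t^{(p+2)/2}}{\varepsilon\ell},\qquad X(t)=t\lambda'(k(t)).$$
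Further, put
$$Y=X-c_*t,\qquad \sigma=k_*-k(t),\qquad R=\min(t/\ell,\sqrt t),$$
$$\xi=|x|-X(t),\qquad z=\gamma(x/|x|)-k_*\xi.$$
Since $q=\lambda(k)t-kX$, we have $X'=c(k)-(p+2)/(2kt)$. Taylor expansion at $k_*$ gives
$$\sigma=\frac{q}{k_*dt}(1+O(\sigma)),\qquad k_*Y=-q-\frac d2\sigma^2t\,(1+O(\sigma)), \tag{4.1}$$
$$\sigma R\le C,\qquad |Y'|\le CR^{-2},\qquad Y'\ge C^{-1}\ell^2t^{-2}-Ct^{-1}. \tag{4.2}$$
Let $T$ be the supremum of the times up to which
$$|u-\Phi_*(z)|\le\delta\rho(z)\qquad(t\ge t_0-\tau), \tag{4.3}$$
$$|u|\le A\sqrt t\,e^{-(k_*+1/\sqrt t)\xi}\qquad(t\ge\ell^2,\ \xi\ge0). \tag{4.4}$$
The constant $A$ will be chosen after $k_1$. The proof is divided into several claims.

**Claim 1.** *If $k_1$ is close to $k_*$, then $T/\ell\to\infty$ as $\varepsilon\to0$.*

Fix $M$, and let $t_0-\tau\le t\le M\ell$. At $x=X(t)e$ we have $Z=\log\big(b(k(t)e)/m(k(t))\big)+o(1)$. Theorem 3.1 therefore gives, uniformly and with $e=x/|x|$,
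$$u=\Phi_{k(t)}\Big(\log\frac{b(k(t)e)}{m(k(t))}-k(t)\xi\Big)+o(1),\qquad |u|\le C_Me^{-k(t)\xi}.$$
By the second estimate and (S1), the error in the first is $o(\rho(z))$. By (S1) and Lemma 2.2, the displayed profile differs from $\Phi_*(z)$ by at most $\delta\rho(z)/2$ if $k_1$ is close to $k_*$, independently of $M$. This proves the claim.

Next fix a small $\mu\in(0,k_*/3]$, and put $\Gamma=e^{-(k_*+\mu)\xi}v(k_*+\mu)$. For $k_1$ close to $k_*$, the speed $X'$ stays below $c(k_*+\mu)$ by a fixed amount. The curvature term in $\Delta\Gamma$ is $O(\Gamma/t)$. Hence Lemma 7.1 gives $\mathcal P\Gamma\le-\Gamma/C$ for $\xi\ge0$. By (4.3), $|\mathcal N(u_t)|\le Ce^{-4k_*\xi/3}$, and so
$$\mathcal P(C\Gamma\pm u)\le0\quad\text{for }\xi>0,\ t_0<t\le T. \tag{4.5}$$

**Claim 2.** *For each $M$ there is $C_M$, independent of $A$ and $\varepsilon$, such that*
$$|u-\varepsilon h|\le C_M\frac t\ell\,e^{-(k_*+1/\ell)\xi}\quad\text{for }\xi\ge0,\ t_0\le t\le\min(T,M\ell^2). \tag{4.6}$$

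Put $\kappa=k_*+1/\ell$, and fix $t$ and a unit vector $e$. Estimate (3.3), with $\nu$ slightly larger than $k_*/k_1$, gives $|u-\varepsilon h|\le Ce^{-\kappa\xi}$ at times in $[t_0-\tau,t_0]$. By (3.1), $|\varepsilon h|\le C(t'/\ell)e^{-k(t')\xi}$ at any time $t'\ge t_0$. Thus $|u-\varepsilon h|\le Ct/\ell$ on $\{\xi=0\}$ up to time $t$.

By (4.2) and $c(\kappa)-c_*=O(\ell^{-2})$, we have $\int_{t'}^t(X'-c(\kappa))\ge-C_M$. So the linear solution $E_{\kappa e}(t'-t,x-X(t)e)v(\kappa)$ is at least $C_M^{-1}e^{-\kappa\xi}v(\kappa)$ for $t'\le t$. Compare a multiple of it with $C\Gamma\pm(u-\varepsilon h)$, and evaluate on the ray through $e$. This proves (4.6).

For $\ell^2\le t\le3\ell^2$ we have $\lambda(\kappa)t-\kappa X=q+O(1)$. There $\varepsilon h$ also obeys the bound in (4.6). We take $A$ so large that (4.4) holds with $A/2$ on this interval, as far as $T$ permits. Note also that
$$|u|\le CR\,e^{-k(t)\xi}\quad\text{for }\xi\ge0,\ t_0\le t\le T. \tag{4.7}$$

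We now rescale. Consider sequences $\varepsilon_n\to0$, $t_n\le T$ with $t_n/\ell\to\infty$, and unit vectors $e_n\to e$. Rotate coordinates so that $e_n$ becomes the first basis vector $\mathbf e_1$. Write $R=R(t_n)$ and $b=b(k_*e)$. We may assume that
$$t_n/R^2\to S\in[1,\infty],\qquad \sigma(t_n)R\to\sigma_0.$$
Put
$$y=x-\big(X(t_n)+c_*(t-t_n)\big)\mathbf e_1,\qquad w_n=e^{k_*y_1}u,$$
and let $W_n(s,\eta)$ be the value of $w_n/R$ at $t=t_n+R^2s$, $y=R\eta$.

On compact subsets of $\{-S<s\le0\}$ we have
$$y_1-\xi=x_1-|x|+Y(t)-Y(t_n)=O(1). \tag{4.8}$$
On such sets $W_n$ is bounded, by (4.7). Also $w_n$ is bounded for $y_1\le C$, and has bounded defect for $y_1\ge C$, by (4.5). Lemma 7.3 gives, on the same sets,
$$|w_n|\le C(1+|y_1|). \tag{4.9}$$
By Lemma 7.4 and (4.9), a subsequence of $W_n$ converges locally uniformly to $Wv$. The scalar function $W$ vanishes for $\eta_1\le0$. For $\eta_1>0$ it solves
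$$\partial_sW=\tfrac12\operatorname{div}(Q\nabla W),\qquad Q=Q(k_*\mathbf e_1). \tag{4.10}$$
The matrix $Q$ is diagonal and $Q_{11}=d$. We denote the heat kernel of (4.10) by $G_s$.

**Claim 3.** *With the quotient read as $\eta_1$ when $\sigma_0=0$,*
$$W(0,\eta_1\mathbf e_1)=\frac{2b}{k_*d}\,\frac{\sinh\sigma_0\eta_1}{\sigma_0}\,e^{-\eta_1^2/(2dS)},\qquad\eta_1\ge0. \tag{4.11}$$

*Case (a): $t_n=O(\ell^2)$.* By (4.1), $\sigma_0>0$ and $t_n/(\ell R)\to1/(k_*d\sigma_0)$. Use (3.1) with $\mathbf k=k(t_n)\mathbf e_1$. The rescaling of $\varepsilon h$ converges to $Hv$, where
$$H=\frac{b}{k_*d\sigma_0}\Big(1+\frac sS\Big)^{-p/2}\exp\Big(\sigma_0\eta_1+\frac d2\sigma_0^2s-\frac{Q^{-1}[\eta+d\sigma_0s\mathbf e_1]}{2(S+s)}\Big).$$
If $S<\infty$, this is a multiple of $G_{S+s}(\eta-d\sigma_0S\mathbf e_1)$. Let $H^\flat$ be the reflection of $H$ in $\{\eta_1=0\}$. Whether or not $S$ is finite, $H^\flat$ is bounded for $\eta_1\ge0$, and tends to $0$ uniformly there as $s\downarrow-S$.

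By (4.6), the identity in (4.8), and (4.2), the rescaling of $|u-\varepsilon h|$ is at most
$$Ce^{k_*(Y(t)-Y(t_n))}\le C(t_n/t)^C\exp\big(-C^{-1}\ell^2(t^{-1}-t_n^{-1})\big).$$
So $\sup_{\eta_1\ge0}|W-H|$ is locally bounded in $s$ and tends to $0$ as $s\downarrow-S$. The maximum principle gives $W=H-H^\flat$, and (4.11) follows.

*Case (b): $t_n/\ell^2\to\infty$.* Now $R=\sqrt{t_n}$, $S=1$ and $\sigma_0=0$. With $s'=1+s$, relations (4.1), (4.4) and (4.8) give
$$|W|\le C{s'}^{-(p+1)/2}\exp\Big(-\frac{\eta_1}{\sqrt{s'}}-\frac{k_*|\eta'|^2}{2c_*s'}\Big).$$
Thus $\eta_1W$ is bounded in $L^1$ and concentrates at the origin as $s'\to0$. Represent $W$ by the Dirichlet Green function, and let the initial value of $s'$ tend to $0$. This yields
$$W=-2\Big(\int\eta_1W(0,\eta)\,d\eta\Big)\partial_1G_{1+s}. \tag{4.12}$$

To find the coefficient, define for $\ell^2\le t\le T$
$$\mathcal M(t,e)=\frac{k_*G_1(0)}{\varepsilon\ell}\Big(\partial_k+\frac\ell{k_*}\Big)\Big[e^{-\lambda(k)t}\,\Psi_k\Big(\int e^{ke\cdot x}u_t(\cdot,x)\,dx\Big)\Big]_{k=k_*}.$$
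Write $x_1=e\cdot x$, so that $x_1-c_*t=Y+\xi-(|x|-x_1)$. By (4.1), $|Y+\ell/k_*|\le C\log t$. By (4.3), $e^{k_*\xi}|\mathcal N(u_t)|\le Ce^{-k_*|\xi|/3}$. Hence (2.2) gives
$$|\partial_t\mathcal M|\le\frac{Ce^{k_*Y}}{\varepsilon\ell}\int(\log t+|\xi|+|x|-x_1)\,e^{-k_*|\xi|/3-k_*(|x|-x_1)}\,dx\le\frac{C\log t}{t^{3/2}}. \tag{4.13}$$
In the last step, the integral is $O(t^{(p-1)/2}\log t)$ and $e^{k_*Y}\le\varepsilon\ell\,t^{-(p+2)/2}$.

For any sequence with $t_n\ge\ell^2$, and times in $[t_n-\tau,t_n]$, we have
$$|W_n|\le Ce^{-|\xi|/\sqrt{t_n}-k_*(|x|-x_1)}\le Ce^{-|\eta|/C}\quad\text{on }\mathbb R^p.$$
The first inequality follows from (4.4) and the boundedness of $u$; just before time $\ell^2$ one uses (4.6) in the same way as above. The second uses $|x'|^2\le2|x|(|x|-x_1)$. Dominated convergence, (4.1) and $\Psi_{k_*}(e^{\lambda(k_*)\cdot}v)=1$ now give
$$\mathcal M(t_n,e_n)\to k_*G_1(0)\,e^{-d\sigma_0^2/2}\int\eta_1W(0,\eta)\,d\eta. \tag{4.14}$$

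Apply this first to $t_n=\ell^2$. Then $d\sigma_0=1/k_*$, and by Case (a) the integral equals
$$\int_{\mathbb R^p}\eta_1H(0,\eta)\,d\eta=\frac{b\,e^{d\sigma_0^2/2}}{k_*G_1(0)}.$$
So $\mathcal M(\ell^2,e_n)\to b$. By (4.13), $\mathcal M(t_n,e_n)\to b$ in Case (b) as well. Now (4.12) and (4.14) give (4.11).

**Claim 4.** *The translates $u(t_n+t,X(t_n)\mathbf e_1+x)$ converge locally uniformly, for $t\le0$, to $\Phi_*(\gamma(e)+k_*(c_*t-x_1))$.*

By Claim 3 and Lemma 2.2,
$$\alpha:=\partial_1W(0,0)=\frac{2b}{k_*d}=a_*k_*e^{\gamma(e)}.$$
On a parabolic half-box of small size $r$ we have $W=\alpha\eta_1+O(r^2)$. Apply Lemma 7.3, with radius $rR$, to $w_n-\alpha(y_1v-v'(k_*))$. At any fixed $(t-t_n,y)$ with $y_1\ge0$ this gives
$$\limsup_n|w_n-\alpha y_1v|\le C+Cr(1+y_1),$$
where $C$ is independent of $r$ and of the point. Let $r\to0$. By (S2), any limit of the translates differs from the stated front by a steep function. The claim follows from (4.3) and Theorem 2.5.

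**Claim 5.** *$T=\infty$ for small $\varepsilon$.*

When $t_n\ge\ell^2$ we have $S=1$ and $\sigma_0\le1/(k_*d)$. The right side of (4.11) does not involve $A$. We may therefore suppose that $A$ was chosen with $|W(0,\eta_1\mathbf e_1)v|\le\frac12Ae^{-\eta_1}$ in all these cases.

Suppose that $T<\infty$ along a sequence $\varepsilon_n\to0$, and take $t_n=T$. By continuity and Gaussian decay, there is $x_n$ at which the left side of (4.3) or of (4.4) is at least $3/4$ of the right side. Let $e_n=x_n/|x_n|$, and let $\xi_n$ be the value of $\xi$ there.

Consider (4.3) first.

- If $\xi_n$ is bounded, Claim 4 is contradicted.
- If $\xi_n\to-\infty$, the translates of $u$ converge to $K$ by Theorem 2.5(i), again a contradiction.
- If $\xi_n\to\infty$, then (4.7) and (4.9) give $|u|\le C(1+\xi_n)e^{-k(t_n)\xi_n}=o(\rho(z))$. Also $\Phi_*(z)=o(\rho(z))$, so this is impossible.

For (4.4) we must have $t_n\ge3\ell^2$. If $\xi_n/R$ is bounded, Claim 3 and the choice of $A$ are contradicted. Suppose that $\xi_n/R\to\infty$, and put $\kappa=k_*+\sqrt{2/t_n}$. On $[t_n/2-\tau,t_n]$ both the variation of $Y$ and $t_n(c(\kappa)-c_*)$ are bounded. Comparison as in Claim 2, starting from (4.4) at time $t_n/2$, gives $|u(t_n,x_n)|\le C\sqrt{t_n}e^{-\kappa\xi_n}$. This is negligible against the right side of (4.4). The claim is proved.

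Finally, fix a small $\varepsilon$. By (4.13), $\mathcal M(t,\cdot)$ converges uniformly to a continuous function $\mathcal M_\varepsilon$. Put $\gamma_\varepsilon=\log(\mathcal M_\varepsilon/m(k_*))$. The proof of Claim 3 shows that $\gamma_\varepsilon\to\gamma$ uniformly as $\varepsilon\to0$. So (4.3) holds with $\gamma_\varepsilon$ and $\delta_0$ in place of $\gamma$ and $\delta$.

Now let $t_n\to\infty$ with $\varepsilon$ fixed. The derivations of (4.12) and (4.14) are unchanged, and give (4.11) with $\mathcal M_\varepsilon(e)$ in place of $b$. Hence Claim 4 holds with $\gamma_\varepsilon$. The cases $\xi_n\to\pm\infty$ are treated as in Claim 5. Therefore $u-\Phi_*(\gamma_\varepsilon-k_*\xi)\to0$ uniformly. Since $k_*Y+q\to0$, the theorem holds with $z_\varepsilon=\log(\varepsilon\ell)+\gamma_\varepsilon$. ∎

For $\partial_tu=\partial_x^2u+u(1-u)$, the formula for $z_\varepsilon$ agrees with the leading terms found in [17].

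## 5. Selection of a pushed front

The branch may also end because $a(k)$ reaches zero. Let $p=1$ and $k_0<k_*$. Suppose that (S1) holds on $[0,k_0]$, and that (S2) and (S3) hold for $k<k_0$. Write $\Phi=\Phi_{k_0}$ and $c_0=c(k_0)$.

We say that the branch *ends at a stable pushed front* if the following hold for some $\nu\in(1,4/3)$ with $\nu k_0<k_*$, where $\omega(z)=\min(1,e^{\nu z})$.

**(P1)** $\Phi=O(\omega)$.

**(P2)** The derivative $\partial_k\Phi_k$ exists at $k_0$ in $C_b$. It equals $-\alpha e^zv(k_0)+O(\omega)$ at $-\infty$, with $\alpha>0$.

**(P3)** There are $C,r>0$ such that each solution of the linearization at $\Phi$ with $|V|\le\omega$ for $t\in[-\tau,0]$ satisfies $|V-\zeta\Phi'|\le Ce^{-rt}\omega$, for some constant $\zeta$.

Condition (P2) says that the zero of $a$ is simple. Condition (P3) is linear stability in the sense of Sattinger [20].

**Theorem 5.1.** *Suppose that the branch ends at a stable pushed front. For every seed and all small $\varepsilon>0$, there are numbers $z_\pm$ such that*
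$$\lim_{t\to\infty}\ \sup_{\pm x\ge0}\big|u^\varepsilon(t,x)-\Phi\big(k_0(c_0t-|x|)+z_\pm\big)\big|=0.$$

*Proof.* Fix $\nu'\in(\nu,4/3)$ with $\nu'k_0<k_*$. By Lemma 2.3 and the profile equation, $\Phi,\Phi',\Phi''$ are $O(e^{\nu'z})$. By (H3), $K$ is hyperbolic for the profile equation, so $\Phi-K$ and $\Phi'$ decay exponentially at $+\infty$. The proof of Lemma 2.2 shows that $a(k)\to0$ as $k\to k_0$.

Differentiating $\Phi_k(\lambda(k)t-kx)$ in $k$ and dividing by $-\alpha$, we find a solution of the linearized equation
$$V_0=\vartheta t\,\Phi'(z)+q_0(z),\qquad \vartheta=\frac{J(k_0)}{\alpha k_0}>0.$$
Here $q_0$ is bounded, and $q_0=e^zv(k_0)+O(\omega)$ at $-\infty$.

We describe the right front; the same conditions are imposed on the left one. Fix a test function $\chi$ with $\int\chi\cdot\Phi'\ne0$. While $u$ is near a translate of $\Phi$, define $X(t)$ by
$$\int\chi(z)\cdot[u(t,x)-\Phi(z)]\,dx=0,\qquad z=k_0(X(t)-x). \tag{5.1}$$
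Put
$$n_\rho(t)=\sup_{x\ge0,\ -\tau\le\theta\le0}\frac{|u(t+\theta,x)-\Phi(z+\lambda(k_0)\theta)|}{\rho(z)},$$
and define $n_\omega$ likewise. Differentiating (5.1) gives $|X'-c_0|\le Cn_\rho$.

Let $\delta$ be small, and put $\Theta=\Theta_{k_0+\delta}$. Choose $k'<k''$ in $(k_0-\delta^2,k_0)$, close to $k_0$, and put $t_0=\ell/J(k')$. For small $\varepsilon$, Theorem 3.1 shows that
$$n_\rho(t)\le A\delta,\qquad\Theta(t,X(t))\le\delta \tag{5.2}$$
hold strictly on $[t_0-\tau,\ell/J(k'')]$. The constant $A\ge1$ is fixed below. Let $T$ be the first time at which equality occurs.

Up to time $T$ and for $z\le0$, we have $|\mathcal P(u-\varepsilon h-\Phi(z))|\le CA\delta e^{\nu'z}$. Lemma 7.1 and (3.3) give, for some $r_1>0$,
$$|u-\varepsilon h-\Phi(z)|\le\big(CA\delta+C_\delta e^{-r_1(t-t_0)}\big)e^{\nu'z},\qquad z\le0. \tag{5.3}$$

We claim that $T=\infty$ if $\delta$ is small and then $\varepsilon$ is small. Otherwise, take sequences $\delta\to0$ and $\varepsilon\to0$ with $T<\infty$. We may let $\varepsilon$ decrease so fast that $T^{-1}\log(T/\delta)$, $C_\delta e^{-r_1(T-t_0)}$ and $\Phi(k_0X(T))-K$ are all $o(\delta^2)$.

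Let $\kappa$ be the minimizing wave number in $\Theta(T,X(T))$. If this value of $\Theta$ is comparable to $\delta$, then $\kappa\ge k_0-2\delta^2$, because $T\ge t_0$. Centre the coordinates at $(T,X(T))$, and write $z=k_0(c_0t-x)$ there. By (3.1), along a subsequence,
$$\varepsilon h/\delta\to ge^zv(k_0),\qquad 0\le g\le C.$$
Moreover, $g>0$ if $\Theta(T,X(T))=\delta$ and $\kappa<k_0+\delta$.

The functions $(u-\Phi(z))/\delta$ converge to an ancient solution $V$ of the linearized equation. By (5.2) and (5.3), $|V-gV_0|\le C(1+|t|)\omega$. Applying (P3) from initial times tending to $-\infty$ gives $V=gV_0+\zeta\Phi'$. By (5.1), $|\zeta|\le Cg$. Hence $|V|\le C_1\rho$ for $-\tau\le t\le0$, with $C_1$ independent of $A$. We fix $A>2C_1$.

Suppose that $n_\rho(T)=A\delta$, and take points where half of this supremum is exceeded. At these points $z$ cannot stay bounded, by the choice of $A$. It cannot tend to $-\infty$, by (5.3) and $|\varepsilon h|\le C\Theta$. If it tends to $+\infty$, recentring gives a non-zero bounded ancient solution of the linearization at $K$, contrary to Lemma 2.4. (Near $x=0$ one uses $(u-K)/\delta$.)

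Therefore $\Theta(T,X(T))=\delta$. Comparing with the value at time $T-1$, we obtain
$$\int_{T-1}^T(X'-c_0)\,dt\le c(\kappa)-c_0+o(\delta).$$
By (5.1), the left side is $\delta g\vartheta/k_0+o(\delta)$. If $\kappa=k_0+\delta$, the right side is $c'(k_0)\delta+o(\delta)$, where $c'(k_0)<0$. Otherwise $g>0$ and the right side is at most $o(\delta)$. Both are impossible, so $T=\infty$.

Since $|\varepsilon h|\le CE_{\nu'k_0}$ and $c(\nu'k_0)<c_0$, estimate (5.3) gives $n_\omega\le CA\delta$ for large $t$. Let $n(t)$ be the larger of the two values of $n_\omega$, plus $e^{-r_2t}$. Here $r_2>0$ is so small that $\Phi(k_0X(t))-K=o(e^{-r_2t})$.

There are $T_1,\delta_1>0$ such that, for large $t$,
$$n(t)\le\tfrac12\bar n\quad\text{whenever }\bar n:=\sup_{[t-T_1,t]}n\le\delta_1.$$
If not, repeat the compactness argument with $T_1\to\infty$ and $\bar n\to0$, dividing by $\bar n$ and using the weight $\omega$. The limit is a multiple of $\Phi'$ by (P3), hence zero by (5.1). The case $z\to+\infty$ is excluded as before. The case $z\to-\infty$ is excluded by the comparison estimate
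$$|u-\Phi(z)|\le C\bar n\,(e^{\nu'z}+e^{-T_1/C}e^{\nu z}),\qquad z\le0.$$
Thus, for small $\delta$, $n$ decays exponentially. Then $X(t)-c_0t$ converges, and the theorem follows. ∎

## 6. Applications

### 6.1. The Fisher-KPP equation with distributed delay

After scaling, the logistic model of [11] is
$$\partial_tu=\Delta u+u\Big(1-\int_0^\tau u(t-s,x)\,d\mu(s)\Big), \tag{6.1}$$
where $\mu$ is a probability measure. For $\tau\le3/2$, fronts of large speed were found in [11]. For a single delay, Hasik and Trofimchuk [15] obtained them for all $c\ge2$. For uniqueness and weighted stability, see [22] and [6].

**Theorem 6.1.** *Let $\tau\le3/2$, and let $\mu$ be arbitrary. Then (6.1) satisfies (H1)–(H4) with $k_*=1$, and has a stable branch of positive fronts on $[0,1]$. So fronts exist for all $c\ge2$, and Theorems 3.1 and 4.1 apply in every dimension.*

*Proof.* We may take $\tau=3/2$. Here $\lambda=1+k^2$. A root of $\sigma+|\zeta|^2+\int e^{-\sigma s}d\mu=0$ with $\operatorname{Re}\sigma\ge0$ would have $|\operatorname{Im}\sigma|\le1$. The left side then has positive real part, since $\tau<\pi/2$. So (H3) holds.

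*Existence.* Put $\Phi^\mu(z)=\int\Phi(z-\lambda s)\,d\mu(s)$ and $y=1-\Phi'/\Phi$. The profile equation becomes
$$-k^2y'+k^2y^2+(1-k^2)y=g,\qquad g=\Phi^\mu. \tag{6.2}$$
Let $A=e^4$. For each continuous $g$ with $0\le g\le A$, the differential equation in (6.2) has a unique bounded non-negative solution. It is obtained by integrating backwards, and it satisfies $y\le A$.

Fix $\eta>0$. Given $y$, set $\Phi=\eta\exp\int_0^z(1-y)$ and solve (6.2) with $g=\min(\Phi^\mu,A)$. By the Schauder–Tychonoff theorem, this map has a fixed point in $\{y\in C(\mathbb R):0\le y\le A\}$.

If $\Phi(z_0)\le\eta$, then $g\le\min(A,C\eta e^{z-z_0})$ for $z\ge z_0$. For small $\eta$, independent of $k$, the function $\frac14e^{(z-z_0)/8}$ is a supersolution there. So $y(z_0)\le1/4$. Hence $\Phi\le\eta e^{3z/4}$ for $z\le0$, and $\Phi>\eta$ for $z>0$.

Since $y\ge0$, we have
$$e^{-\lambda s}\Phi(z)\le\Phi(z-\lambda s),\qquad s\ge0. \tag{6.3}$$
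At a local maximum of $\Phi$ we have $g\le1$, and so $\Phi\le e^3$. If $\Phi$ exceeded $e^3$, it would therefore be non-decreasing on a half-line on which $\inf g>1$. This forces $y>1$, a contradiction. Thus the truncation is inactive.

If $k<1$, then $Ce^{\alpha z}$ is a supersolution of (6.2) for small $\alpha>0$, which gives (S2). If $k=1$, then $(e^{-z}\Phi)''=\Phi^\mu e^{-z}\Phi$ is positive and $O(e^{z/2})$, and $e^{-z}\Phi$ is non-increasing. This gives (S2) as well.

*Convergence to $1$.* We show that a solution of (6.2) on $\mathbb R$ with $\eta\le\Phi\le e^3$ and $0\le y\le A$ is identically $1$. By compactness, our profiles then tend to $1$ uniformly in $k$. The estimates adapt those of [15, 16].

Put $x(t)=\log\Phi(\lambda t)$, $\kappa=k^2/\lambda^2\le1/4$ and $\beta_1=1/2-\kappa$. Then $x'\le\lambda$ and
$$\kappa(x''+x'^2)-x'+1=\int e^{x(t-s)}d\mu(s). \tag{6.4}$$
The function $\log(1+w+\kappa w^2)-w/(1+\beta_1w)$ is non-decreasing for $w>-\lambda$, since
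$$(1+2\kappa w)(1+\beta_1w)^2-(1+w+\kappa w^2)=w^2\big[\beta_1^2(1+2\kappa w)+\kappa(1-4\kappa)\big]\ge0.$$
Suppose that $x'(t)\ne0$. Evaluate (6.4) at a maximum point of $|x'|$ on the maximal interval $[t,t')$ on which $x'\ne0$. Use the last observation with $w=-x'$. In terms of $\chi=-\beta_1x$ and $r(w)=-w/(1+w)$, we get
$$\chi'(t)\ge r\big(\max_{[t-\tau,t]}\chi\big)\ \text{ if }\chi'(t)<0,\qquad \chi'(t)\le r\big(\min_{[t-\tau,t]}\chi\big)\ \text{ if }\chi'(t)>0.$$
The second inequality holds when the minimum exceeds $-1$.

Let $M=\max(0,\sup\chi)$ and $m=\max(0,-\inf\chi)$, and suppose that $m>0$. Passing to a limit of translates, we may assume that $\chi(t_1)=-m$. By (6.4), $\chi$ has a last zero $t_0$ in $[t_1-\tau,t_1)$. Since $\chi'\ge-P$ with $P=M/(1+M)$, we have $\chi(t_0-s)\le\min(M,Ps)$. Therefore
$$m\le\int_0^{3/2}|r(\min(M,Ps))|\,ds,$$
and in particular $M>0$. If $M\le1/2$, Jensen's inequality bounds this integral as follows:
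$$\frac{3M}{2(1+M)}-\int_0^1\frac{(1-\theta)M}{1+\theta M}\,d\theta\le\frac M{(1+M)(1+M/3)}.$$
If $M>1/2$, concavity bounds it by $9M/(8+14M)$. In both cases $1/m>1/M+4/3$, and so $m<1$.

The same computation at a maximum gives $M\le m/((1-m)(1-m/3))$. Thus $1/M>1/m-4/3$, a contradiction. Hence $m=0$, and the last bound on $M$ gives $M=0$.

*Stability and continuity.* Let $q$ be as in (S3). Put $M=\sup e^{-z}|q|$ and $w=M-e^{-z}|q|\ge0$, and suppose that $M>0$. Kato's inequality and (6.3) give
$$k^2w''-(1-k^2)w'\le\Phi^\mu w.$$
Since $w(+\infty)=M$, the strong maximum principle gives $w>0$.

If $k<1$, then also $w(-\infty)=M$. If $k=1$, choose $Z$ so that $1+e^{z/2}$ is a subsolution for $z\le-Z$. Compare a small multiple of it with $w+\epsilon|z|$, and let $\epsilon\to0$. In both cases $\inf w>0$, which contradicts the definition of $M$. This proves (S3).

Finally, take two profiles of the above kind with the same $k$, translated so that their coefficients in (S2) agree. Their difference solves the linearized profile equation at their average, and this average satisfies (6.3). The same argument shows that they coincide; for $k=0$, use Lemma 2.3. Thus the profile with $\Phi(0)=\eta$ is unique, and (S1) follows by compactness. ∎

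### 6.2. A stable critical front that no small seed selects

The fronts of intermediate speed cannot be left out of Theorem 4.1. For $p=1$, consider
$$\partial_tu_1=\partial_x^2u_1+u_1(1-u_1),$$
$$\partial_tu_2=\partial_x^2u_2+Au_2(1-u_2)(u_2-\tfrac14)+u_1+Bg\big(u_1(t,x),u_1(t-1,x)\big).$$
Let $\Phi_k$ be the profiles of the first equation. The curves $\Gamma_k=\{(\Phi_k(z),\Phi_k(z-\lambda(k)))\}$ have the distinct slopes $e^{-\lambda(k)}$ at the origin. So we can choose a smooth $g\ge0$ that vanishes near $\overline{\Gamma_0\cup\Gamma_1}$ and equals $1$ near some point of $\Gamma_{1/2}$.

For large $A$, the contraction principle completes $\Phi_0$ and $\Phi_1$ by second components of size $O(1/A)$. Both profiles end at the same equilibrium $K$. The linearizations are triangular, and the second equation is strongly damped. Hence (H1)–(H4) hold, and the critical front satisfies (S2) and (S3), for every $B$.

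On the other hand, apply Theorem 3.1 to $u_1$. For every seed and small $\varepsilon$, it shows that $g=1$ on a space-time rectangle of fixed size. Take $A$ large and then $B$ large. Then $u_2\ge1$ on an interval of fixed length at some time. By scalar comparison and [12], $u_2$ afterwards spreads with speed at least $\sqrt{A/8}>2=c_*$. The solution therefore does not converge to the critical front.

## 7. Appendix

We collect here the properties of $\mathcal P$ used above. By (H2), the operator $L_+\phi=L\phi+\beta\phi(0)$ is positive.

**Lemma 7.1.** *(i) Let $\Omega$ be relatively open in $(t_0,t_1]\times\mathbb R^p$. Let $V$ be bounded above, with $\mathcal PV\le0$ in $\Omega$. Suppose that $V\le0$ on the parabolic boundary, and at all points $(t+\theta,x)\notin\Omega$ with $(t,x)\in\Omega$ and $\theta\in[-\tau,0]$. Then $V\le0$ in $\Omega$.*

*(ii) Let $B=g(t)e^{-\mathbf k\cdot x}v(k)$ with $g>0$, and let $r\ge0$. If $g'/g\ge\lambda(k)+r$, then $\mathcal PB\ge rB$. If $g'/g\le\lambda(k)-r$, then $\mathcal PB\le-rB$.*

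*Proof.* (i) Let $M(t)$ be the supremum of the positive parts of the components of $V$ in $\Omega$ up to time $t$. The scalar maximum principle, applied to $(\partial_t-D\Delta+\beta)V\le L_+V_t$, gives $M(t)\le C\int_{t_0}^tM$. So $M=0$.

(ii) In the first case $g(t+\theta)\le g(t)e^{\lambda(k)\theta}$, with equality at $\theta=0$. Now apply (H2). The second case is symmetric. ∎

Let $G_t^{\mathbf k}$ be the centred Gaussian density with covariance $tQ(\mathbf k)$.

**Lemma 7.2.** *The matrix $Q(\mathbf k)$ is positive definite. Let $\mathcal Ph=0$, with compactly supported datum $g$. Put*
$$g_{\mathbf k}(x)=e^{\mathbf k\cdot x}\Psi_k(g(\cdot,x)),\qquad\|g\|_{\mathbf k}=\max_\theta\int e^{\mathbf k\cdot x}|g(\theta,x)|\,dx.$$
*Then, as $t\to\infty$, uniformly in $x$, $g$ and $k\le\bar k$,*
$$h(t,x)/E_{\mathbf k}(t,x)=(G_t^{\mathbf k}*g_{\mathbf k})(x-t\nabla\lambda(\mathbf k))\,v(k)+o(t^{-p/2})\|g\|_{\mathbf k}.$$
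*For a seed, (3.1) holds with $b(\mathbf k)=G_1^{\mathbf k}(0)\int\varphi_{\mathbf k}>0$.*

*Proof.* Write $\lambda(k)=\Lambda(k^2)$. Positivity of $L_+$ shows that $e^{(\lambda(k)-r)t}v(k)$ is a supersolution of
$$y'=(k^2-|\eta|^2)Dy+Ly_t \tag{7.1}$$
whenever $r\ge0$ and $r+C(e^{r\tau}-1)\le|\eta|^2\min_iD_{ii}$. We can take $r=r_0\log(1+|\eta|^2)$, with a small fixed $r_0>0$. In particular, $\Lambda'\ge r_0$.

By the Cauchy–Schwarz inequality, the componentwise geometric mean of the positive exponential solutions for two values of $k^2$ is a supersolution for their average. So $\Lambda$ is convex, and $Q=2\Lambda'I+4\Lambda''\mathbf k\otimes\mathbf k$ is positive definite.

For $\zeta=\mathbf k+i\eta$, the transform $\hat h=\int e^{\zeta\cdot x}h\,dx$ solves $y'=(\zeta\cdot\zeta)Dy+Ly_t$. The moduli of its components form a subsolution of (7.1). Hence
$$|\hat h|\le Ce^{\lambda(k)t}(1+|\eta|^2)^{-r_0t}\|g\|_{\mathbf k}.$$
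For $\eta=O(t^{-1/2})$, the spectral decomposition at the simple dominant root gives
$$\hat h=e^{t(\lambda+i\eta\cdot\nabla\lambda-Q\eta\cdot\eta/2)}\Big[v(k)\int e^{i\eta\cdot x}g_{\mathbf k}\,dx+o(1)\|g\|_{\mathbf k}\Big].$$
Fourier inversion and dominated convergence in the variable $\sqrt t\,\eta$ prove the expansion.

For a seed and $\eta=0$, the function $\hat h$ is strictly positive on $[0,\tau]$. By comparison it dominates a positive multiple of $e^{\lambda(k)t}v(k)$. So $b>0$. ∎

For the last two lemmas, put $y=x-c_*t\mathbf e_1$, $v=v(k_*)$ and
$$\mathcal Qw=e^{k_*y_1}\mathcal P(e^{-k_*y_1}w).$$
We say that $w$ has *defect $A_0$* in a set if $\mathcal Q(g\pm w)\le0$ there, for some $g\ge0$ with $|g|\le A_0$.

The functions $e^{k_*y_1}E_{\mathbf k}v(k)$ solve $\mathcal Qw=0$. Their derivatives in $\mathbf k$ at $k_*\mathbf e_1$ give the solutions
$$v,\qquad y_1v-v'(k_*),\qquad (y_j^2+Q_{jj}t)v+O(1+|y|). \tag{7.2}$$
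Let $\mathcal B_R=\{-R^2\le t\le0,\ 0\le y_1\le R,\ |y'|\le R\}$.

**Lemma 7.3.** *Let $R$ be large. Suppose that $w$ has defect $A_0$ and satisfies $|w|\le A_1R$ in $\mathcal B_{2R}$, and that $|w|\le A_0$ on $\{y_1=0\}$. Then*
$$|w(0,y_1\mathbf e_1)|\le CA_0+CA_1(1+y_1),\qquad0\le y_1\le R.$$

*Proof.* Choose $C_1>0$ so that
$$F(s,\eta)=|\eta'|^2-s+\eta_1+C_1(\eta_1-\eta_1^2)$$
solves (4.10). By (7.2), $\mathcal Qw=0$ has a solution $P=RF(t/R^2,y/R)v+O(1)$ on $\mathcal B_{2R}$.

We have $F\ge0$ on $\mathcal B_1$, and $F\ge1/2$ near its bottom and its outer sides. The delayed points $(t+\theta,y-c_*\theta\mathbf e_1)$ never cross $\{y_1=0\}$. Lemma 7.1 therefore gives $g\pm w\le CA_0v+CA_1(P+Cv)$ in $\mathcal B_R$. Now set $t=0$ and $y'=0$. ∎

**Lemma 7.4.** *Let $R_n\to\infty$. Suppose that $W_n(s,\eta)=R_n^{-1}w_n(R_n^2s,R_n\eta)$ is locally bounded on a relatively open subset of $\{s\le0\}$, and that the defects of $w_n$ are locally bounded there. Then a subsequence of $W_n$ converges locally uniformly to $Wv$, where $W$ solves (4.10).*

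*Proof.* Work in a small cube, starting at a time $s_0$. Let $\chi(\eta)$ be a cut-off function equal to $1$ near this cube. Let $\tilde W_n$ be the rescaled solution of $\mathcal Qw=0$ on $\mathbb R^p$ whose history at $s_0$ is $\chi w_n$. It is bounded, by comparison with $v$.

Let $\theta>0$ be small. Compare $w_n-\tilde w_n$ with the sum of the $2p$ exponential solutions having $\mathbf k=k_*\mathbf e_1\pm\mathbf e_j/(R_n\sqrt\theta)$. In the concentric cube of half the size, this gives
$$|W_n-\tilde W_n|\le Ce^{-1/(C\sqrt\theta)}+o(1),\qquad s_0\le s\le s_0+\theta.$$
By Lemma 7.2,
$$\tilde W_n=(G_{s-s_0}*\phi_n)v+o(1)\quad\text{for }s\ge s_0+\theta/2,$$
where the scalar functions $\phi_n$ are uniformly bounded. Since $s_0$ and $\theta$ are arbitrary, the $W_n$ are asymptotically equicontinuous and asymptotically parallel to $v$. So a subsequence converges to some $Wv$.

Then $\phi_n\to\chi W(s_0,\cdot)$, and
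$$W(s_0+\theta,\cdot)=G_\theta*(\chi W(s_0,\cdot))+o(\theta)$$
locally uniformly. Pair this with a test function, divide by $\theta$, and let $\theta\to0$ to obtain (4.10). ∎
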